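# A short proof of the dichotomy theorem for Fredholm evolution operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generator of an evolution semigroup is Fredholm if and only if the evolution family has exponential dichotomies on two half-lines and the associated node operator is Fredholm. We give a short, self-contained proof of this theorem of Latushkin and Tomilov, with its index formulas, on an arbitrary Banach space. The kernel and the cokernel are removed by a modification confined to one compact time interval. A single argument then gives the dichotomies on both sides of that interval, without difference operators, adjoints or spectral theory.

## 1. Introduction

Let $X$ be a Banach space. Let $U(t,s)$, $t\ge s$, be a strongly continuous, exponentially bounded evolution family on $X$. Thus $U(t,t)=I$, $U(t,r)U(r,s)=U(t,s)$, and
$$K:=\sup_{0\le t-s\le1}\|U(t,s)\|<\infty .$$
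Let $E$ be $L_p(\mathbb R;X)$ with $1\le p<\infty$, or $C_0(\mathbb R;X)$. Let $G$ be the generator of the evolution semigroup $(T^hu)(t)=U(t,t-h)u(t-h)$ on $E$.

An *exponential dichotomy* on an interval $J$ is a family of bounded projections $P_t$, $t\in J$, with constants $M\ge1$ and $\alpha>0$, such that for all $s\le t$ in $J$:

- $U(t,s)P_s=P_tU(t,s)$;
- $U(t,s)$ maps $\ker P_s$ bijectively onto $\ker P_t$;
- $U(t,s)|_{\operatorname{Im}P_s}$ and $(U(t,s)|_{\ker P_s})^{-1}$ have norm at most $Me^{-\alpha(t-s)}$.

We write $Q_t=I-P_t$.

**Theorem 1.** *The operator $G$ is Fredholm if and only if there are $a\le b$ such that*

*(i) $U$ has exponential dichotomies $P^-_t$ on $(-\infty,a]$ and $P^+_t$ on $[b,\infty)$;*

*(ii) the node operator $N=Q_b^+U(b,a)|_{\ker P_a^-}:\ker P_a^-\to\ker P_b^+$ is Fredholm.*

*In that case $\dim\ker G=\dim\ker N$, $\operatorname{codim}\operatorname{Im}G=\operatorname{codim}\operatorname{Im}N$, and $\operatorname{ind}G=\operatorname{ind}N$.*

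### Previous results

In finite dimensions the theorem is due to Palmer [P1, P2] and to Ben-Artzi and Gohberg [BG]. Baskakov studied the Fredholm property in infinite dimensions with the dichotomies assumed in advance; see [B1] and the survey [B2]. The hard part of Theorem 1 is that the Fredholm property implies (i).

Latushkin and Tomilov [LT, Theorem 1.1] treat reflexive $X$. They pass to a difference operator and use Riesz projections to obtain "punctured" dichotomies on subspaces of $X$ and $X^*$. They then construct invariant complements, assemble the two dichotomies separately, and return to continuous time.

The best previous result known to me is that of Latushkin, Pogan and Schnaubelt [LPS], who prove Theorem 1 for every Banach space. They also reduce the problem to a weighted shift operator, which they analyse by the input–output method.

### What is new

The contribution is the proof of the hard implication in Section 3. It rests on one observation. If $G$ is Fredholm, then some compact interval $W$ detects every element of the kernel and supports a complement of the range. Modifying the equation on $W$ makes it uniquely solvable, and the modification is compatible with multiplication by scalar functions that are constant on $W$.

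Compared with [LT] and [LPS], the discretization and the return to continuous time disappear. The proof uses no adjoint equation, constructs no invariant complements, and does not invoke the theorem that invertibility of $G$ is equivalent to a dichotomy on $\mathbb R$. One argument covers both half-lines and all the spaces $E$. Its functional-analytic input is the bounded inverse theorem and the fact that finite-dimensional subspaces are complemented.

The individual devices are classical:

- making a Fredholm operator invertible by finite-dimensional side conditions, as in a Grushin problem [SZ];
- exponential weights, as in Combes and Thomas [CT];
- cut-off orbits as test functions, as in Perron's method (see [MRS]);
- correcting a forcing term outside the half-line of interest, as is done for equations of mixed type (see [HV]).

Section 4 is the usual Green's function computation, included to make the proof complete. Section 5 is not needed for Theorem 1. It treats the variant with $a=b=0$, which is false as stated in the 2003 preprint of [LT], and derives its correct form by moving $W$.

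## 2. Solutions and cutoffs

Let $J$ be an interval and $f$ a locally integrable function. We write "$Lu=f$ on $J$" if $u:J\to X$ is continuous and
$$u(t)=U(t,s)u(s)+\int_s^tU(t,r)f(r)\,dr\qquad(s\le t\text{ in }J).\tag{1}$$
Solutions can be restricted, continued uniquely forward in time, and glued at a common endpoint where they agree. For a closed half-line $J$, let $E(J)$ be the space of restrictions to $J$ of functions in $E$.

We use three standard facts, proved in the Appendix.

**(S1)** The domain $\mathcal D$ of $G$ consists of the $u\in E$ such that $Lu=f$ on $\mathbb R$ for some $f\in E$, and then $Gu=-f$. We therefore work with the operator $L=-G:\mathcal D\to E$.

**(S2)** If $Lu=f$ on $[t-1,t]$, then $\|u(t)\|\le K\int_{t-1}^t(\|u(r)\|+\|f(r)\|)\,dr$. Hence
$$\|u\|_{\mathcal D}=\|u\|_E+\|u\|_\infty+\|Lu\|_E$$
is equivalent to the graph norm, and $\mathcal D$ is complete in this norm.

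**(S3)** If $Lu=f$ on $J$ and $\varphi$ is a scalar $C^1$ function, then $L(\varphi u)=\varphi f+\varphi'u$ on $J$.

A *cutoff of width* $\delta\in(0,1]$ is a $C^1$ function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta,\infty)$. Given a cutoff, $s\in\mathbb R$ and $x\in X$, put
$$h_{s,x}(t)=\chi(t-s)U(t,s)x,\qquad f_{s,x}(t)=\chi'(t-s)U(t,s)x\qquad(t\ge s),$$
and put $f_{s,x}(t)=0$ for $t<s$. Then $f_{s,x}$ is continuous, both functions are supported in $[s,s+\delta]$, and
$$h_{s,x}(s)=x,\qquad Lh_{s,x}=f_{s,x}\ \text{ on }[s,\infty),\qquad \|f_{s,x}\|_E\le K\|\chi'\|_\infty\|x\|.\tag{2}$$

## 3. The Fredholm property implies the dichotomies

In this section $L$ is Fredholm. Call a compact interval $W$ a *window* if

- no nonzero element of $\ker L$ vanishes identically on $W$, and
- $E=\operatorname{Im}L\oplus F$ for some finite-dimensional space $F$ of functions supported in $W$.

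**Lemma 2.** *A window exists.*

*Proof.* Compactly supported functions are dense in $E$. Their image in the finite-dimensional space $E/\operatorname{Im}L$ is therefore the whole space. Lift a basis to compactly supported functions, and let $F$ be their span.

Exhaust $\mathbb R$ by compact intervals $W_1\subset W_2\subset\cdots$ that contain the supports of these functions. The finite-dimensional spaces $\{u\in\ker L:u|_{W_n}=0\}$ decrease and have intersection $\{0\}$. So one of them is $\{0\}$. ∎

**Proposition 3.** *$U$ has an exponential dichotomy on every closed half-line $J$ that is disjoint from a window $W$.*

*Proof.* **Step 1: a uniquely solvable problem.** Choose a closed complement $Z$ of the finite-dimensional space $\{u|_W:u\in\ker L\}$ in $C(W;X)$. Restriction to $W$ is injective on $\ker L$, so
$$\mathcal D_0=\{u\in\mathcal D:\ u|_W\in Z\}$$
is a closed complement of $\ker L$ in $\mathcal D$. Thus $L$ induces a bounded bijection $\mathcal D_0\to E/F$. In other words, for each $f\in E$ there is exactly one $v$ with
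$$v\in\mathcal D_0,\qquad Lv-f\in F.$$
Write $v=Rf$. By the bounded inverse theorem, $\|Rf\|_{\mathcal D}\le C\|f\|_E$ for some $C>0$.

**Step 2: exponential decay.** Put $\alpha=1/(4C)$. We claim that if $s,t\in J$ and $f\in E$ is supported in $[s,s+1]$, then
$$\|(Rf)(t)\|\le 2Ce^{2\alpha}\,e^{-\alpha|t-s|}\,\|f\|_E.\tag{3}$$

Choose a real $\psi\in C^1(\mathbb R)$ with $\psi(s)=0$, $\psi(t)=|t-s|$ and $|\psi'|\le2$, such that $\psi'=0$ outside the segment joining $s$ and $t$. The function $\varphi=e^{\alpha\psi}$ and its derivative are bounded, and $\varphi$ is constant on $W$. Hence multiplication by $\varphi$ preserves $F$ and, by (S3), also $\mathcal D_0$.

For $v=Rf$ we have
$$L(\varphi v)-(\varphi f+\varphi'v)=\varphi\,(Lv-f)\in F.$$
Therefore $\varphi v=R(\varphi f+\alpha\psi'\varphi v)$, and
$$\|\varphi v\|_{\mathcal D}\le C\|\varphi f\|_E+2\alpha C\|\varphi v\|_E\le Ce^{2\alpha}\|f\|_E+\tfrac12\|\varphi v\|_{\mathcal D}.$$
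Since $e^{\alpha|t-s|}\|v(t)\|\le\|\varphi v\|_{\mathcal D}<\infty$, this proves (3).

**Step 3: splitting a vector.** Let $s\in J$. One of the half-lines $[s,\infty)$ and $(-\infty,s]$ contains $W$, and the other is disjoint from $W$. If $H$ is either of them, call $u\in E(H)$ *admissible* if

- $Lu=g$ on $H$ for some $g\in F$, and
- $u|_W\in Z$ in case $W\subset H$.

The admissible functions on $H$ form a vector space, and they satisfy $Lu=0$ on $H\cap J$.

*Claim.* For each $x\in X$ there is exactly one pair of admissible functions, $u_+$ on $[s,\infty)$ and $u_-$ on $(-\infty,s]$, with $x=u_+(s)+u_-(s)$. Moreover, with $M$ independent of $s$ and $x$,
$$\|u_\pm(t)\|\le Me^{-\alpha|t-s|}\|x\|\qquad(t\in J,\ \pm(t-s)\ge0).\tag{4}$$

For uniqueness, suppose $x=0$. Then $u_+$ and $-u_-$ glue to a function $w\in\mathcal D_0$ with $Lw\in F$. So $w=R0=0$.

For existence, fix a cutoff of width $\delta<\operatorname{dist}(J,W)$, the same for all $s$. Put
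$$v=Rf_{s,x},\qquad u_+=h_{s,x}-v\ \text{ on }[s,\infty),\qquad u_-=v\ \text{ on }(-\infty,s].$$
Then $u_+(s)+u_-(s)=x$. With $g=Lv-f_{s,x}\in F$, (2) gives $Lu_\pm=\mp g$. The support of $h_{s,x}$ misses $W$, so whichever of $u_\pm$ is defined on $W$ equals $\mp v$ there. Hence both functions are admissible. Estimate (4) follows from (2), (3) and the bound $\|h_{s,x}(t)\|\le Ke^{\alpha}e^{-\alpha(t-s)}\|x\|$.

**Step 4: the dichotomy.** Let $S_s$ and $Y_s$ be the spaces of values at $s$ of admissible functions on $[s,\infty)$ and on $(-\infty,s]$, respectively. By the Claim, $X=S_s\oplus Y_s$, and the projection $P_s$ onto $S_s$ along $Y_s$ has norm at most $M$.

Let $s\le t$ in $J$, so that $[s,t]$ misses $W$. An admissible function on $[s,\infty)$ restricts to one on $[t,\infty)$. An admissible function on $(-\infty,s]$ continues, by $U(\cdot,s)$, to one on $(-\infty,t]$, and every admissible function on $(-\infty,t]$ arises in this way. Hence
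$$U(t,s)S_s\subset S_t,\qquad U(t,s)Y_s=Y_t,$$
and in particular $U(t,s)P_s=P_tU(t,s)$.

Finally, apply (4) to pairs $(u_+,0)$ at time $s$ and to pairs $(0,u_-)$ at time $t$. This gives
$$\|U(t,s)x\|\le Me^{-\alpha(t-s)}\|x\|\quad(x\in S_s),\qquad \|y\|\le Me^{-\alpha(t-s)}\|U(t,s)y\|\quad(y\in Y_s).$$
The second inequality shows that $U(t,s):Y_s\to Y_t$ is also injective, with the required bound on its inverse. ∎

## 4. The node operator

Given a dichotomy on a closed half-line $J$, define for $t,r\in J$
$$V(t,r)=(U(r,t)|_{\ker P_t})^{-1}Q_r\quad(t\le r),\qquad 
\Gamma(t,r)=\begin{cases}U(t,r)P_r,&r\le t,\\-V(t,r),&r>t.\end{cases}$$
We need one more standard fact, also proved in the Appendix.

**(S4)** We have $\sup_{t\in J}\|P_t\|<\infty$, and hence $\|\Gamma(t,r)\|\le M'e^{-\alpha|t-r|}$. The map $r\mapsto\Gamma(t,r)$ is strongly continuous for $r\ne t$.

**Proposition 4.** *Assume (i). Then there are linear isomorphisms*
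$$\ker L\cong\ker N,\qquad E/\operatorname{Im}L\cong\ker P_b^+/\operatorname{Im}N,$$
*and $\operatorname{Im}L$ is closed if and only if $\operatorname{Im}N$ is closed.*

*Proof.* Put $J_-=(-\infty,a]$ and $J_+=[b,\infty)$.

*Homogeneous solutions.* A solution $w\in E(J_\pm)$ of $Lw=0$ is bounded, by (S2). On $J_+$ this gives
$$\|Q_b^+w(b)\|\le Me^{-\alpha(t-b)}\|Q_t^+w(t)\|\to0\qquad(t\to\infty).$$
On $J_-$ it gives
$$\|P_t^-w(t)\|\le Me^{-\alpha(t-s)}\|P_s^-w(s)\|\to0\qquad(s\to-\infty),$$
so that $w(t)\in\ker P_t^-$ and $w(t)=V(t,a)w(a)$. Conversely, $U(\cdot,b)P_b^+x$ and $V(\cdot,a)x$ are exponentially decaying solutions. We conclude:

**(H+)** A solution of $Lw=0$ on $J_+$ lies in $E(J_+)$ if and only if $Q_b^+w(b)=0$.

**(H−)** The map $w\mapsto w(a)$ is a bijection from $\{w\in E(J_-):Lw=0\}$ onto $\ker P_a^-$.

*Particular solutions.* For $f\in E$ put
$$g_\pm(t)=\int_{J_\pm}\Gamma(t,r)f(r)\,dr\qquad(t\in J_\pm).$$
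By (S4), $\|g_\pm(\cdot)\|$ is dominated by the convolution of $\|f(\cdot)\|$ with $M'e^{-\alpha|\cdot|}$. So $g_\pm$ has the integrability or decay required for $E(J_\pm)$, and $\|g_\pm\|_\infty\le c\|f\|_E$. For $s\le t$, the operator $\Gamma(t,r)-U(t,s)\Gamma(s,r)$ equals $U(t,r)$ if $s<r\le t$, and is $0$ otherwise. Hence $g_\pm$ satisfies (1), and in particular is continuous.

Continue $g_-$ forward to a solution of $Lg_-=f$ on $\mathbb R$, and define a bounded operator
$$\Phi:E\to\ker P_b^+,\qquad \Phi f=Q_b^+\big(g_+(b)-g_-(b)\big).$$

*Matching.* By (H−), the solutions of $Lu=f$ on $\mathbb R$ with $u|_{J_-}\in E(J_-)$ are parametrized bijectively by $y=u(a)-g_-(a)\in\ker P_a^-$. They satisfy $u(b)=g_-(b)+U(b,a)y$. Applying (H+) to $u-g_+$, we obtain
$$u\in E\iff Q_b^+\big(u(b)-g_+(b)\big)=0\iff Ny=\Phi f.$$
Taking $f=0$ gives $\ker L\cong\ker N$. Taking arbitrary $f$ gives $\operatorname{Im}L=\Phi^{-1}(\operatorname{Im}N)$.

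Fix a cutoff, let $z\in\ker P_b^+$, and take $f=f_{b,z}$. Then $g_-(b)=0$, and (H+) applied to $g_+-h_{b,z}$ gives $Q_b^+g_+(b)=z$. Thus $z\mapsto f_{b,z}$ is a bounded right inverse of $\Phi$. It follows that $\Phi$ induces the required isomorphism of quotients. It also follows that $\operatorname{Im}N=\{z:f_{b,z}\in\operatorname{Im}L\}$. Each range is therefore the preimage of the other under a bounded map, which proves the assertion about closedness. ∎

**Proof of Theorem 1.** Suppose $G$ is Fredholm. Take a window $W$ by Lemma 2, and choose $a<\min W$ and $b>\max W$. Proposition 3 gives (i). Whenever (i) holds, Proposition 4 shows that $G$ is Fredholm if and only if $N$ is, and that their kernel dimensions, range codimensions and indices agree. ∎

## 5. When one can take $a=b=0$

Consider the conditions

- (i′) $U$ has exponential dichotomies $P_t^-$ on $(-\infty,0]$ and $P_t^+$ on $[0,\infty)$;
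- (ii′) $(\ker P_0^-,\operatorname{Im}P_0^+)$ is a Fredholm pair: the intersection is finite-dimensional, and the sum is closed and of finite codimension.

Theorem 1.2 of the 2003 preprint of [LT] presents the equivalence of (i′)–(ii′) with the Fredholm property as a reformulation of Theorem 1. This equivalence fails without a further hypothesis, even on a Hilbert space.

**Example.** Let $X=L_2(0,1)$. Let $\Sigma(t)$ be the left shift semigroup on $X$, so that $\Sigma(1)=0$, and let $Q$ be a rank-one projection. Put
$$U(t,s)=\begin{cases}e^{t-s}Q+e^{s-t}(I-Q),&s\le t\le-1,\\ \Sigma(t-s),&-1\le s\le t,\\ U(t,-1)U(-1,s),&s<-1<t.\end{cases}$$
Then (i) holds with $a=b=-1$, $P_t^-=I-Q$ and $P_t^+=I$, and $N$ maps $\operatorname{Im}Q$ to $\{0\}$. By Theorem 1, $G$ is Fredholm with a one-dimensional kernel. Since $U(0,-1)=0$, every element of the kernel vanishes on $[0,\infty)$. A dichotomy on $(-\infty,0]$ would force it to vanish identically, by (H−). So (i′) fails.

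The gap in the preprint is in its Lemma 2.1(ii), where a surjection between two finite-dimensional spaces is taken to be invertible. The need for a backward uniqueness hypothesis is known [LPS]; see also [BFP] for related criteria for difference equations. Proposition 3 gives the exact statement. Consider the conditions

- **(B)** if $u\in\ker G$ and $u(0)=0$, then $u=0$;
- **(B\*)** if $v:\mathbb R\to X^*$ is bounded, $v(s)=U(t,s)^*v(t)$ for all $s\le t$, and $v(0)=0$, then $v=0$.

Both hold, for instance, if every $U(t,s)$ is injective with dense range.

**Theorem 5.** *Conditions (i′) and (ii′) hold if and only if $G$ is Fredholm and both* (B) *and* (B\*) *hold. In that case*
$$\dim\ker G=\dim(\ker P_0^-\cap\operatorname{Im}P_0^+),\qquad \operatorname{codim}\operatorname{Im}G=\operatorname{codim}(\ker P_0^-+\operatorname{Im}P_0^+),$$
*so the index of $G$ is the index of the pair.*

*Proof.* Assume (i′) and take $a=b=0$. Then
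$$\ker N=\ker P_0^-\cap\operatorname{Im}P_0^+,\qquad \operatorname{Im}N\oplus\operatorname{Im}P_0^+=\ker P_0^-+\operatorname{Im}P_0^+.$$
By Proposition 4, (ii′) is then equivalent to the Fredholm property of $G$, and the formulas hold.

Condition (i′) also implies (B), by (H−). To see that it implies (B\*), let $v$ be as in that condition. For $t\le0$ we have $v(t)=U(0,t)^*v(0)=0$. For $t\ge0$, the functional $v(t)$ annihilates $U(t,0)X\supset\ker P_t^+$. It also annihilates every $x\in\operatorname{Im}P_t^+$, because $\langle x,v(t)\rangle=\langle U(r,t)x,v(r)\rangle\to0$ as $r\to\infty$. So $v=0$.

It remains to prove (i′) when $G$ is Fredholm and (B), (B\*) hold. By Proposition 3, it suffices to find one window in $(0,\infty)$ and one in $(-\infty,0)$. For an open interval $\Omega$, let $E_c(\Omega)$ be the space of $f\in E$ with compact support in $\Omega$. The proof of Lemma 2 produces a window in $\Omega$ provided that

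1. no nonzero element of $\ker L$ vanishes identically on $\Omega$, and
2. $\operatorname{Im}L+E_c(\Omega)$ is dense in $E$.

Condition 1 holds for $(-\infty,0)$ by forward uniqueness, and for $(0,\infty)$ by (B).

For condition 2, let $f\in E_c(\mathbb R)$, put $u(t)=\int_{-\infty}^tU(t,r)f(r)\,dr$, and take $s>0$ to the right of the support of $f$. By (S3),
$$f+f_{s,u(s)}=L\big(\chi(\cdot-s)u\big)\in\operatorname{Im}L.\tag{5}$$
This proves condition 2 for $(0,\infty)$.

For $\Omega=(-\infty,0)$, let $\xi\in E^*$ annihilate $\operatorname{Im}L+E_c(\Omega)$. Define a bounded function $v:\mathbb R\to X^*$ by $\langle x,v(s)\rangle=\xi(f_{s,x})$. For $s\le t$ and any two cutoffs $\chi,\tilde\chi$, consider
$$r\mapsto\big(\chi(r-s)-\tilde\chi(r-t)\big)U(r,s)x\qquad(r\ge s),$$
extended by zero. This function lies in $\mathcal D$, and $L$ maps it to $f_{s,x}-\tilde f_{t,U(t,s)x}$, where the tilde refers to $\tilde\chi$. Hence $v$ does not depend on the cutoff, and $v(s)=U(t,s)^*v(t)$.

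For $s<0$, a cutoff of width less than $|s|$ shows that $v(s)=0$. Therefore
$$\langle x,v(0)\rangle=\lim_{s\uparrow0}\langle U(0,s)x,v(0)\rangle=0 .$$
Now (B\*) gives $v=0$, and (5) shows that $\xi$ vanishes on $E_c(\mathbb R)$. So $\xi=0$, and condition 2 follows from the Hahn–Banach theorem. ∎

## Appendix: proofs of the standard facts

These facts are well known; see [CL] and [MRS].

**(S1).** As for any $C_0$-semigroup, $u\in\mathcal D$ and $Gu=-f$ hold if and only if
$$u=T^hu+\int_0^hT^\rho f\,d\rho\qquad\text{for all }h\ge0 .$$
Evaluated at $t$, this is (1) with $s=t-h$. That settles the case $E=C_0$, and shows for $E=L_p$ that (1) is sufficient.

Conversely, for $E=L_p$ the identity holds for each $h$ at almost every $t$. By Fubini's theorem there are arbitrarily negative $s$ such that (1) holds for almost every $t\ge s$. The right side of (1) is a continuous solution on $[s,\infty)$. These solutions agree on overlaps, so they define a continuous representative of $u$ satisfying (1) everywhere.

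**(S2).** Take norms in (1) and average over $s\in[t-1,t]$.

**(S3).** Fix $s\le t$. By (1), the function
$$w(r)=U(t,r)u(r)=u(t)-\int_r^tU(t,\rho)f(\rho)\,d\rho$$
is a primitive of $U(t,\cdot)f$ on $[s,t]$. Integrate $(\varphi w)'=U(t,\cdot)(\varphi f+\varphi'u)$ over $[s,t]$.

**(S4).** Choose $\tau>0$ with $Me^{-\alpha\tau}\le\frac12$. If $t$ and $t+\tau$ lie in $J$, then
$$\|Q_tx\|\le\tfrac12\|U(t+\tau,t)(x-P_tx)\|\le\tfrac12\|U(t+\tau,t)\|\,\|x\|+\tfrac14\|x\|+\tfrac14\|Q_tx\|.$$
This bounds $Q_t$ uniformly for such $t$. If $J=(-\infty,a]$, the remaining $t\in[a-\tau,a]$ are covered by $Q_t=V(t,a)U(a,t)$.

For $t,r\le c$ in $J$, the operator $\Gamma(t,r)+V(t,c)U(c,r)$ equals $U(t,r)$ if $r\le t$, and is $0$ if $r>t$. This gives the strong continuity in $r\ne t$.
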